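\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\longleftrightarrow}

\title{A short proof of the phase transition in scale-free percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In scale-free percolation, the vertices of $\Z^d$ carry i.i.d.\ weights with tail exponent $\tau-1$, and $x$ and $y$ are joined with probability $1-\exp\{-\lambda W_xW_y/|x-y|^\alpha\}$. Deijfen, van der Hofstad and Hooghiemstra showed that the degrees have tail exponent $\gamma=\alpha(\tau-1)/d$ and that the model changes character at $\gamma=2$. For $\gamma>2$ the critical value is positive and distances are at least logarithmic. For $\gamma\in(1,2)$ the critical value vanishes and distances are doubly logarithmic.

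We give a short, self-contained proof of these results, with the sharp constant $2/|\log(\gamma-1)|$ for the distances throughout the range $\gamma\in(1,2)$. One expectation over self-avoiding paths yields the positivity of the critical value and the lower bounds on distances on both sides of the transition. One estimate on vertices of maximal weight yields the existence and uniqueness of the infinite component and the upper bound.

The argument needs no truncation of the weights, no branching process, no renormalization and no general uniqueness theorem.
\end{abstract}

\section{Introduction}

Random graphs with power-law degrees often behave very differently according to whether the variance of the degrees is finite or infinite. This was first understood for models without geometry, such as those of \cite{CL,NR}. Deijfen, van der Hofstad and Hooghiemstra \cite{DHH} introduced scale-free percolation, a version of long-range percolation with vertex weights, and proved that the same dichotomy occurs on $\Z^d$. The purpose of this paper is to derive their result from a few elementary estimates.

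Fix $d\geq1$, $\alpha>d$ and $\lambda>0$. Let $(W_x)_{x\in\Z^d}$ be independent copies of a non-negative random variable $W$. Independently of these weights, give each unordered pair of distinct vertices an independent standard exponential variable $X_{xy}$. The edge $(x,y)$ is \emph{occupied} if $X_{xy}\leq\lambda W_xW_y/|x-y|^\alpha$. Given the weights, this happens with probability
\begin{equation}\label{edge}
p_{xy}=1-\e^{-\lambda W_xW_y/|x-y|^\alpha}.
\end{equation}
Let $G$ be the graph of occupied edges. We write $D_x$ for the degree of $x$, $\C(x)$ for its component, $x\conn y$ for the event $y\in\C(x)$, and $d(x,y)\in[0,\infty]$ for the graph distance. The percolation probability is $\theta(\lambda)=\prob(|\C(0)|=\infty)$, and the critical value is $\lambda_c=\inf\{\lambda>0\colon\theta(\lambda)>0\}$.

\paragraph{Assumptions on the weights.}
Let $\tau>1$ and $\gamma=\alpha(\tau-1)/d$. For the degrees we assume that
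\begin{equation}\label{RV}\tag{R}
\prob(W>w)=w^{-(\tau-1)}L(w),\qquad L\text{ slowly varying at infinity}.
\end{equation}
Everywhere else we need only one or both of the following bounds as $w\to\infty$:
\begin{align}
\prob(W>w)&\leq w^{-(\tau-1)+o(1)},\label{U}\tag{U}\\
\prob(W>w)&\geq w^{-(\tau-1)+o(1)}.\label{L}\tag{L}
\end{align}
Both follow from \eqref{RV}, and each follows from the corresponding one-sided power bound assumed in \cite{DHH}. Under \eqref{U} we have $\E[W^q]<\infty$ for $0<q<\tau-1$. The weights may be arbitrarily small, or zero.

\paragraph{Earlier proofs of the lower bounds.}
For $\gamma>2$, the proof in \cite{DHH} counts paths using the Cauchy--Schwarz inequality, a tail estimate for the product of two weights, and a convolution bound. For $\gamma\in(1,2)$ it uses a separate recursion, which gives the correct constant only when $\tau\leq2$. Van der Hofstad and Komj\'athy \cite{HK} found the constant for $\tau>2$ by coupling the graph to branching random walks in a random environment. Bringmann, Keusch and Lengler \cite{BKL} obtained the same constant for a class of finite geometric graphs. Another standard approach is the truncated first moment method, developed in \cite{DMM} and, for other spatial models, in \cite{GGM}. There one chooses a sequence of weight thresholds and treats separately the paths that respect them and those that do not.

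Our Lemma \ref{lem:path} is closest in spirit to that method, but it has no thresholds. It counts each path with a factor chosen so that the expectation factorizes, and the same computation serves on both sides of $\gamma=2$. We have not found this lemma in the literature. Its first step, the bound $t\wedge1\leq t^s$, amounts to lowering $\alpha$ while keeping $\gamma$ fixed, a device used by Lakis, Lengler, Petrova and Schiller \cite{LLPS}.

\paragraph{Earlier proofs of percolation and of the upper bound.}
For $\gamma<2$, the identity $\lambda_c=0$ is proved in \cite{DHH} by renormalization and the domination theorem of \cite{LSS}. The upper bound on distances then uses a chain of vertices of maximal weight, together with the uniqueness theorem of \cite{GKN}. We keep this chain, and observe that it makes the other ingredients unnecessary. It is itself an infinite connected set, and uniqueness follows from it by a short mass-transport argument, which we adapt from H\"aggstr\"om and Peres \cite{HP}.

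\paragraph{Organization and results.}
No single statement in \cite{DHH} is labelled as the main theorem. We take it to be the phase transition at $\gamma=2$, for the critical value and for distances, together with the degree law that identifies $\gamma$. Theorem numbers in \cite{DHH} refer to the arXiv version of March 2011.

In Section \ref{sec:deg} we show that the degrees are regularly varying with exponent $\gamma$ (Theorem 2.2 there). In Section \ref{sec:perc} we prove our two estimates and deduce that $\lambda_c>0$ for $\gamma>2$ and $\lambda_c=0$ for $\gamma<2$ (Theorems 4.2 and 4.4 there). In Section \ref{sec:dist} we show that $d(0,x)$ is asymptotic to $2\log\log|x|/|\log(\gamma-1)|$ for $\gamma\in(1,2)$, given that it is finite, and is at least of order $\log|x|$ for $\gamma>2$ (Theorems 5.1, 5.2, 5.4 and Corollary 5.3 there). We add a brief proof of a polynomial lower bound for $\alpha>2d$. We do not revisit the conditions for $\lambda_c<\infty$, or the explicit bound on $\lambda_c$, in Theorems 3.1 and 4.1 of \cite{DHH}. Section \ref{sec:further} discusses the limits of the method.

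Beyond basic probability we use two textbook inequalities. Chernoff's bound says that a sum $S$ of independent indicators with finite mean $m$ satisfies $\prob(|S-m|\geq\eps m)\leq2\e^{-\eps^2m/3}$ for $\eps\in(0,1)$. Harris' inequality says that two increasing events defined by countably many independent real random variables are positively correlated.

\section{Vertex degrees}\label{sec:deg}

As in \cite{DHH}, and earlier in \cite{Yukich}, we show that the degree of a vertex is essentially determined by its weight; this comparison is taken much further in \cite{BS}. We shorten the computation by writing the degree as a count of lattice points. Let $v_d$ be the volume of the unit ball.

\begin{Theorem}[Tail of the degree distribution]\label{thm:deg}
Assume \eqref{RV} with $\gamma>1$, and let $\xi=v_d\lambda^{d/\alpha}\Gamma(1-d/\alpha)\E[W^{d/\alpha}]$. Then
\[
\prob(D_0>t)\sim\prob(\xi W^{d/\alpha}>t)\qquad\text{as }t\to\infty.
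\]
In particular, $\prob(D_0>t)=t^{-\gamma}\ell(t)$, where $\ell(t)\sim\xi^\gamma L(t^{\alpha/d})$ is slowly varying.
\end{Theorem}

\begin{proof}
The variables $R_y=(\lambda W_y/X_{0y})^{1/\alpha}$, $y\neq0$, are i.i.d.\ and independent of $W_0$. Let $R$ have their common law. Since $d/\alpha<1\wedge(\tau-1)$, we have $v_d\E[R^d]=\xi<\infty$. By construction,
\[
D_0=D(W_0),\qquad\text{where}\quad D(w)=\#\{y\neq0\colon|y|\leq w^{1/\alpha}R_y\}.
\]
The number $N(r)$ of lattice points with $0<|y|\leq r$ satisfies $N(r)\sim v_dr^d$ and $N(r)\leq(3r)^d$. By dominated convergence,
\begin{equation}\label{mean}
\E[D(w)]=\E[N(w^{1/\alpha}R)]\sim\xi w^{d/\alpha}\qquad\text{as }w\to\infty.
\end{equation}
Fix $\eps\in(0,1)$ and put $w_\pm=((1\pm\eps)t/\xi)^{\alpha/d}$. Since $D(w)$ is non-decreasing in $w$,
\[
\prob(W>w_+)\,\prob(D(w_+)>t)\leq\prob(D_0>t)\leq\prob(W>w_-)+\prob(D(w_-)>t).
\]
Each $D(w_\pm)$ is a sum of independent indicators with mean $(1\pm\eps+o(1))t$. By Chernoff's bound, $\prob(D(w_+)\leq t)$ and $\prob(D(w_-)>t)$ are exponentially small in $t$. By \eqref{RV}, $\prob(W>w_\pm)\sim(1\pm\eps)^{-\gamma}\prob(\xi W^{d/\alpha}>t)$, which decays only polynomially. Let $t\to\infty$ and then $\eps\downarrow0$.
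\end{proof}

The equality in \eqref{mean} also explains the degenerate cases in \cite[Theorem 2.1]{DHH}. If $\E[W^{d/\alpha}]=\infty$, or if one allows $\alpha\leq d$ and $W\not\equiv0$, then $\E[R^d]=\infty$. For every $w>0$ we then have $\E[D(w)]=\infty$, and so $D(w)=\infty$ a.s.\ by the Borel--Cantelli lemma.

\section{Percolation -- the critical value}\label{sec:perc}

Each subsection begins with an estimate that will be used again in Section \ref{sec:dist}.

\subsection{Finite-variance degrees give a positive critical value}

Put $U_x=W_x\vee1$ and $U=W\vee1$. For a self-avoiding path $(x_0,\ldots,x_k)$ with $x_0=0$, define
\[
P_j=U_{x_0}U_{x_1}\cdots U_{x_j},\qquad 0\leq j\leq k,
\]
so that $1\leq P_0\leq\cdots\leq P_k$. The next lemma controls both the position of the endpoint and the growth of these products, along all occupied paths at once.

\begin{Lemma}[Path inequality]\label{lem:path}
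Let $d/\alpha<s\leq1$, let $q>s$ satisfy $\E[W^q]<\infty$, and let $0<\delta<\alpha s-d$. Define
\[
\mu=\lambda^s\,\E[U^q]\sum_{z\neq0}(1+|z|)^\delta|z|^{-\alpha s}<\infty.
\]
For each $\nu>\mu$ there is an a.s.\ finite random variable $Z\geq1$ such that every occupied self-avoiding path $(x_0,\ldots,x_k)$ with $x_0=0$ and $k\geq1$ satisfies
\begin{equation}\label{path}
(1+|x_k|)^\delta\,P_k^{\,q-s}\leq Z\nu^k\,P_{k-1}^{\,s}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $Z_k$ be the sum of $(1+|x_k|)^\delta P_k^{q-s}P_{k-1}^{-s}$ over all such paths with $k$ edges, and write $z_i=x_i-x_{i-1}$. We have $1-\e^{-t}\leq t\wedge1\leq t^s$. Given the weights, a fixed self-avoiding path is therefore occupied with probability at most
\[
\prod_{i=1}^k\Big(\frac{\lambda U_{x_{i-1}}U_{x_i}}{|z_i|^\alpha}\Big)^s\leq P_{k-1}^{\,s}P_k^{\,s}\prod_{i=1}^k\lambda^s|z_i|^{-\alpha s}.
\]
After multiplication by $P_k^{q-s}P_{k-1}^{-s}$, the weights appear only through $P_k^q$. This has mean $\E[U^q]^{k+1}$, because the vertices are distinct. Moreover, $1+|x_k|\leq\prod_i(1+|z_i|)$. Summing over all non-zero $z_1,\ldots,z_k$ gives
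\[
\E[Z_k]\leq\E[U^q]\,\mu^k.
\]
Hence $Z=1+\sum_{k\geq1}\nu^{-k}Z_k$ has finite mean, and each term of $Z_k$ is at most $Z\nu^k$.
\end{proof}

The phase transition is visible in \eqref{path}. Under \eqref{U}, the ratio $q/s$ can be taken arbitrarily close to $\gamma$. When $\gamma>2$ we can arrange that $q-s=s$, and the weights drop out. When $\gamma<2$ we are left with a linear recursion for $\log P_k$, which we solve in Section \ref{sec:dist}.

\begin{Theorem}[Subcritical phase for $\gamma>2$]\label{thm:sub}
Assume \eqref{U} with $\gamma>2$. Then $\lambda_c>0$.
\end{Theorem}

\begin{proof}
Since $\alpha>d$ and $\gamma>2$, we can choose $s$ with $d/\alpha<s<1\wedge\frac{\tau-1}{2}$. Apply Lemma \ref{lem:path} with $q=2s$ to a shortest path from $0$ to $y$. As $P_k\geq P_{k-1}$, we get
\begin{equation}\label{exp}
(1+|y|)^\delta\leq Z\nu^{d(0,y)}\qquad\text{for all }y\in\C(0).
\end{equation}
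For small $\lambda$ we have $\mu<1$ and may take $\nu=1$. Then \eqref{exp} says that $\C(0)$ is a.s.\ bounded.
\end{proof}

\subsection{Infinite-variance degrees give a vanishing critical value}

Assume \eqref{L} with $\gamma<2$. Fix $b>1$ with $b(\gamma-1)<1$, and set $r_k=\exp(b^k)$, so that $r_{k+1}=r_k^b$. The \emph{hub} $h_k(x)$ is the vertex of largest weight within Euclidean distance $r_k$ of $x$. Ties are broken lexicographically, so the definition commutes with translations.

\begin{Lemma}[Consecutive hubs are adjacent]\label{lem:hub}
For each $\lambda>0$ there is $c>0$ such that, for all large $k$ and all $x,y$ with $|x-y|\leq r_k$,
\[
\prob\big(d(h_k(x),h_{k+1}(y))>1\big)\leq\exp(-r_k^c).
\]
\end{Lemma}

\begin{proof}
Since $1+b>\gamma b$, we can choose $\beta<\alpha/\gamma=d/(\tau-1)$ with $\beta(1+b)>\alpha b$. A ball of radius $r_k$ contains of the order of $r_k^d$ vertices, so \eqref{L} gives
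\[
\prob\big(W_{h_k(x)}\leq r_k^\beta\big)\leq\exp\big(-r_k^{d-\beta(\tau-1)+o(1)}\big),
\]
and likewise for $h_{k+1}(y)$. The two hubs are determined by the weights and lie within distance $3r_{k+1}$ of each other. Suppose that they are distinct and that their weights exceed $r_k^\beta$ and $r_{k+1}^\beta$, respectively. Then the edge between them is vacant with conditional probability at most $\exp(-\lambda3^{-\alpha}r_k^{\beta(1+b)-\alpha b})$. Any positive $c$ smaller than both $d-\beta(\tau-1)$ and $\beta(1+b)-\alpha b$ will do.
\end{proof}

\begin{Theorem}[A unique infinite component for $\gamma<2$]\label{thm:super}
Assume \eqref{L} with $\gamma<2$, and let $\lambda>0$. Almost surely, $G$ has exactly one infinite component $H$, and for each $x$ it contains $h_k(x)$ for all large $k$. Moreover, $\prob(0\conn x)\geq\theta(\lambda)^2>0$ for all $x$. In particular, $\lambda_c=0$.
\end{Theorem}

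\begin{proof}
\emph{Existence.} By Lemma \ref{lem:hub} and the Borel--Cantelli lemma, a.s.\ for all $x,y$,
\begin{equation}\label{chain}
d(h_k(x),h_{k+1}(y))\leq1\qquad\text{for all large }k.
\end{equation}
Taking $y=x$ shows that the hubs of $x$ eventually stay in one component. Taking $y\neq x$ shows that this component, $H$, does not depend on $x$. It is infinite because $W$ is unbounded, so that $W_{h_k(x)}\to\infty$. By translation invariance, $\theta(\lambda)>0$.

\emph{Uniqueness.} By \eqref{edge}, we may realize $G$ as $G'\cup G''$, where $G'$ and $G''$ have parameter $\lambda/2$, share the same weights, and are independent given the weights. Let $K$ be the component of $G'$ constructed in the first step. Then $K\subseteq H$, and the construction of $K$ commutes with translations.

Say that $x$ \emph{points to} $y$ if $x\conn y$ and $y$ is the unique vertex of $K$ nearest to $x$ in the graph distance of $G$. By translation invariance,
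\[
\sum_x\prob(x\text{ points to }0)=\sum_x\prob(0\text{ points to }-x)\leq1.
\]
So a.s.\ only finitely many vertices point to any given vertex.

Suppose that, with positive probability, $G$ has an infinite component other than $H$. Then there are $u,y\in\Z^d$ for which the event
\[
A=\{|\C(u)|=\infty,\ \C(u)\cap K=\varnothing,\ y\in K\}
\]
has positive probability. Let $A^0\supseteq A$ be the event that $A$ holds once the edge $(u,y)$ is deleted from $G''$. This event does not depend on the state of that edge in $G''$. It forces $W_uW_y>0$, since neither $u$ nor $y$ is isolated. Hence, with positive probability, $A^0$ occurs and $(u,y)$ belongs to $G''$. Adding this edge does not change $K$, and every path to $K$ from the former component of $u$ has to pass through $y$. Thus infinitely many vertices point to $y$, a contradiction.

Finally, the events $\{|\C(0)|=\infty\}$ and $\{|\C(x)|=\infty\}$ are increasing in the independent variables $W_v$ and $-X_{vw}$. Uniqueness and Harris' inequality give $\prob(0\conn x)\geq\theta(\lambda)^2$.
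\end{proof}

\section{Distances}\label{sec:dist}

Throughout this section $\lambda>0$ is arbitrary.

\subsection{Infinite-variance degrees give doubly logarithmic distances}

For the upper bound we follow the hubs of $0$ and of $x$ until their balls reach radius $|x|$.

\begin{Theorem}[Upper bound for $1<\gamma<2$]\label{thm:upper}
Assume \eqref{L} with $\gamma\in(1,2)$. For every $\eta>0$,
\[
\lim_{|x|\to\infty}\prob\Big(d(0,x)\leq(1+\eta)\frac{2\log\log|x|}{|\log(\gamma-1)|}\,\Big|\,0\conn x\Big)=1.
\]
\end{Theorem}

\begin{proof}
Choose $b\in(1,1/(\gamma-1))$ and $\eps>0$ with $(1+\eps)/\log b<(1+\eta)/|\log(\gamma-1)|$. On the event $0\in H$, \eqref{chain} shows that $d(0,h_k(0))-k$ is a.s.\ bounded above for large $k$. Therefore
\[
u_k=\prob\big(0\in H,\ d(0,h_k(0))>(1+\eps)k\big)\longrightarrow0,
\]
and $u_k$ is unchanged if $0$ is replaced by any other vertex. Let $n=\lceil\log\log|x|/\log b\rceil$, so that $|x|\leq r_n$. If $0\conn x$, then either $\C(0)$ is finite or $0,x\in H$. Going from $0$ to $x$ via $h_n(0)$ and $h_{n+1}(x)$, and using Lemma \ref{lem:hub}, we obtain for large $|x|$ that
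\[
\prob\big(0\conn x,\ d(0,x)>(1+\eps)(2n+1)+1\big)\leq\prob\big(x\in\C(0),\ |\C(0)|<\infty\big)+u_n+u_{n+1}+\e^{-r_n^c}.
\]
All four terms tend to $0$ as $|x|\to\infty$, the first by dominated convergence. Dividing by $\prob(0\conn x)\geq\theta(\lambda)^2$ completes the proof.
\end{proof}

The matching lower bound comes from taking logarithms in the path inequality.

\begin{Theorem}[Lower bound for $1<\gamma<2$]\label{thm:lower}
Assume \eqref{U} with $\gamma\in(1,2)$. For every $\eta\in(0,1)$,
\[
\lim_{|x|\to\infty}\prob\Big(d(0,x)\geq(1-\eta)\frac{2\log\log|x|}{|\log(\gamma-1)|}\Big)=1.
\]
\end{Theorem}

\begin{proof}
Take $d/\alpha<s\leq1$ and $s<q<\tau-1$, and put $\rho=s/(q-s)$. As $s\downarrow d/\alpha$ and $q\uparrow\tau-1$, the number $\rho$ decreases to $1/(\gamma-1)>1$. We may therefore assume that $(1-\eta)\log\rho<|\log(\gamma-1)|$.

Apply Lemma \ref{lem:path}, with some $\nu>\mu\vee1$, to each initial segment of an occupied self-avoiding path $(0,x_1,\ldots,x_k)$. Dropping the factor $(1+|x_j|)^\delta$ gives
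\[
\frac{\log P_j}{\rho^j}\leq\frac{\log P_{j-1}}{\rho^{j-1}}+\frac{\log(Z\nu^j)}{(q-s)\rho^j},\qquad1\leq j\leq k.
\]
The last term is non-negative and summable over $j\geq1$, and $P_0=U_0$. So $\log P_j\leq M\rho^j$ for an a.s.\ finite $M$ that does not depend on the path. Dropping the factor $P_k^{q-s}$ in \eqref{path} instead, we get $\delta\log(1+|x_k|)\leq\log(Z\nu^k)+sM\rho^{k-1}$. Hence there is an a.s.\ finite $M'$ with
\begin{equation}\label{doubleexp}
\log(1+|y|)\leq M'\rho^{d(0,y)}\qquad\text{for all }y\in\C(0).
\end{equation}
If $d(0,x)\leq2n$, then some vertex lies within $n$ steps of both $0$ and $x$. Its Euclidean distance to one of them is at least $|x|/2$. By \eqref{doubleexp} and translation invariance,
\[
\prob(d(0,x)\leq2n)\leq2\,\prob\big(M'\rho^n\geq\log(|x|/2)\big).
\]
For $n=\lceil(1-\eta)\log\log|x|/|\log(\gamma-1)|\rceil$ we have $\rho^n=o(\log|x|)$, so the right side tends to $0$.
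\end{proof}

For $\tau\leq2$ this is \cite[Theorem 5.2]{DHH}. For $\tau>2$ it replaces the constant $2/|\log(\alpha/d-1)|$ obtained there by the larger, sharp constant of \cite{HK}. (The theorem in \cite{DHH} is printed with a lower bound on the tail of $W$, but its proof uses an upper bound, as ours does.) Since $\prob(0\conn x)\geq\theta(\lambda)^2$ under \eqref{L}, the lower bound survives conditioning on $0\conn x$, and the two theorems combine as follows.

\begin{Corollary}[Limit of the rescaled distance]
Assume \eqref{U} and \eqref{L}, for instance \eqref{RV}, with $\gamma\in(1,2)$. Conditionally on $0\conn x$, as $|x|\to\infty$,
\[
\frac{d(0,x)}{\log\log|x|}\longrightarrow\frac{2}{|\log(\gamma-1)|}\qquad\text{in probability}.
\]
\end{Corollary}

\subsection{Finite-variance degrees give at least logarithmic distances}

The work for this case was done in Section \ref{sec:perc}, and it gives an almost sure statement.

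\begin{Theorem}[Lower bound for $\gamma>2$]\label{thm:log}
Assume \eqref{U} with $\gamma>2$. There is a constant $\eta>0$ such that, a.s., $d(0,x)\geq\eta\log|x|$ for all but finitely many $x$. In particular, $\prob(d(0,x)\geq\eta\log|x|)\to1$ as $|x|\to\infty$.
\end{Theorem}

\begin{proof}
Use \eqref{exp} with $\nu>\mu\vee1$, and take any $\eta\in(0,\delta/\log\nu)$.
\end{proof}

This completes the proof of the phase transition. When in addition $\alpha>2d$, a first moment bound on long edges, as in \cite{DHH}, gives more.

\begin{Theorem}[Lower bound for $\gamma>2$ and $\alpha>2d$]
Assume \eqref{U} with $\sigma=\gamma\wedge(\alpha/d)>2$. If $0<\eps<(\sigma-2)/(\sigma-1)$, then $\prob(d(0,x)>|x|^\eps)\to1$ as $|x|\to\infty$.
\end{Theorem}

\begin{proof}
Choose $s\leq1$ with $s<\tau-1$ and $(1-\eps)(\alpha s-d)>d$. Then $\E[p_{uv}]\leq\lambda^s\E[W^s]^2|u-v|^{-\alpha s}$. Suppose that $d(0,x)\leq|x|^\eps$, and follow a shortest path until it first reaches norm at least $|x|$. It must use an edge of length at least $|x|^{1-\eps}$ with an endpoint of norm less than $|x|$. The expected number of such occupied edges is $O(|x|^{d-(1-\eps)(\alpha s-d)})=o(1)$.
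\end{proof}

The range printed in \cite[Theorem 5.5]{DHH} is $\eps<d(\sigma-2)/(d+1)$. Ours contains it when $\sigma\leq2+1/d$, and we do not recover all of it for larger $\sigma$. The printed range cannot hold in general, since it allows $\eps>1$, whereas nearest-neighbor edges already give linear distances when $W\equiv1$, $d\geq2$ and $\lambda$ is large. For Pareto weights, a linear lower bound is proved in \cite{DHW}.

\section{Further work}\label{sec:further}

We end with two situations in which the path inequality does not give the full answer.
\medskip

\noindent\textbf{The boundary case.} If \eqref{U} holds with $\gamma=2$, then it also holds with every smaller $\tau$. Theorem \ref{thm:lower} then shows that $d(0,x)/\log\log|x|\to\infty$ in probability. Lemma \ref{lem:path} needs $s>d/\alpha$, so it cannot detect the influence of the slowly varying function $L$. A version with logarithmic factors in place of the powers $s$ and $q$ might do so.
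\medskip

\noindent\textbf{Polylogarithmic distances.} For $\gamma>2$ and $\alpha\in(d,2d)$, the bounds in \cite{HH,LLPS} improve on Theorem \ref{thm:log} by a power of $\log|x|$. The proof of Lemma \ref{lem:path} sums over the steps of a path independently, and so discards the geometry on which those bounds rely. It would be interesting to know whether a different factor attached to each path can recover them.

\begin{thebibliography}{99}

\bibitem{BS} Bhattacharjee, C. and Schulte, M., Large degrees in scale-free inhomogeneous random graphs. arXiv:1910.01627, 2019.

\bibitem{BKL} Bringmann, K., Keusch, R. and Lengler, J., Average distance in a general class of scale-free networks with underlying geometry. arXiv:1602.05712, 2016.

\bibitem{CL} Chung, F. and Lu, L., The average distances in random graphs with given expected degrees. \textit{Proc. Natl. Acad. Sci. USA} \textbf{99}, 15879--15882, 2002.

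\bibitem{DHH} Deijfen, M., van der Hofstad, R. and Hooghiemstra, G., Scale-free percolation. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{49}, 817--838, 2013. arXiv:1103.0208.

\bibitem{DHW} Deprez, P., Hazra, R.S. and W\"uthrich, M.V., Inhomogeneous long-range percolation for real-life network modeling. \textit{Risks} \textbf{3}, 1--23, 2015. arXiv:1401.0409.

\bibitem{DMM} Dereich, S., M\"onch, C. and M\"orters, P., Typical distances in ultrasmall random networks. \textit{Adv. Appl. Probab.} \textbf{44}, 583--601, 2012.

\bibitem{GKN} Gandolfi, A., Keane, M.S. and Newman, C.M., Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses. \textit{Probab. Theory Related Fields} \textbf{92}, 511--527, 1992.

\bibitem{GGM} Gracar, P., Grauer, A. and M\"orters, P., Chemical distance in geometric random graphs with long edges and scale-free degree distribution. arXiv:2108.11252, 2021.

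\bibitem{HP} H\"aggstr\"om, O. and Peres, Y., Monotonicity of uniqueness for percolation on Cayley graphs: all infinite clusters are born simultaneously. \textit{Probab. Theory Related Fields} \textbf{113}, 273--285, 1999.

\bibitem{HH} Hao, N. and Heydenreich, M., Graph distances in scale-free percolation: the logarithmic case. arXiv:2105.05709, 2021.

\bibitem{HK} van der Hofstad, R. and Komj\'athy, J., Explosion and distances in scale-free percolation. arXiv:1706.02597, 2017.

\bibitem{LLPS} Lakis, K., Lengler, J., Petrova, K. and Schiller, L., Improved bounds for polylogarithmic graph distances in scale-free percolation and related models. arXiv:2405.07217, 2024.

\bibitem{LSS} Liggett, T.M., Schonmann, R.H. and Stacey, A.M., Domination by product measures. \textit{Ann. Probab.} \textbf{25}, 71--95, 1997.

\bibitem{NR} Norros, I. and Reittu, H., On a conditionally Poissonian graph process. \textit{Adv. Appl. Probab.} \textbf{38}, 59--75, 2006.

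\bibitem{Yukich} Yukich, J.E., Ultra-small scale-free geometric networks. \textit{J. Appl. Probab.} \textbf{43}, 665--677, 2006.

\end{thebibliography}
\end{document}
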